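\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mR}{\mathcal R}
\newcommand{\mG}{\mathcal G}
\newcommand{\mA}{\mathcal A}
\newcommand{\mK}{\mathcal K}
\newcommand{\mN}{\mathcal N}
\newcommand{\mX}{\mathcal X}
\newcommand{\mI}{\mathcal I}
\newcommand{\mD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{abstract}
We prove low energy $L^1\to L^\infty$ estimates for the massive three dimensional Dirac operator with arbitrary threshold obstructions. The potential belongs to a Kato class that is scaling critical at infinity and contains all potentials with $|V(x)|\les\la x\ra^{-2-}$. Near a threshold the evolution is an operator of rank at most eight that decays like $t^{-1/2}$, plus a remainder that decays like $t^{-3/2}$. We find the smallest possible rank, and hence a necessary and sufficient condition for the free decay rate. The assumption on the potential is optimal: for a nonincreasing radial majorant $g$, the estimate holds for all $|V|\les g$ if and only if $\int_0^\infty rg(r)\,dr<\infty$.
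\end{abstract}

\title[Dirac operators with threshold obstructions]{Dispersive estimates for three dimensional Dirac operators with threshold obstructions and critically decaying potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the long time behavior of solutions to
\[
i\partial_t\psi=H\psi,\qquad H=D_m+V(x),\qquad D_m=-i\alpha\cdot\nabla+m\beta .
\]
Here $x\in\R^3$, $\psi$ takes values in $\C^4$, $m>0$, and $V(x)$ is a Hermitian $4\times4$ matrix. In terms of the Pauli matrices $\sigma_j$,
\[
\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad I_{uc}:=\tfrac12(I+\beta).
\]
One has $(D_m-\lambda)(D_m+\lambda)=-\Delta+m^2-\lambda^2$, and the spectrum of $D_m$ is $(-\infty,-m]\cup[m,\infty)$; see \cite{Th}. At bounded energies the free evolution maps $L^1$ to $L^\infty$ with norm $O(\la t\ra^{-3/2})$.

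A resonance or an eigenvalue of $H$ at a threshold can destroy this rate. Erdo\u{g}an, Green and Toprak \cite{EGT} showed that the loss is confined to a finite rank term of size $t^{-1/2}$. They assume $|V|\les\la x\ra^{-7-}$ when there is only a resonance, and $|V|\les\la x\ra^{-11-}$ when there is an eigenvalue. We show that $|V|\les\la x\ra^{-2-}$ suffices in both cases, that the exponent $2$ is optimal, and we determine the rank.

To state the results, let
\[
k(x)=\frac1{|x|}+\frac1{|x|^2},\qquad \|V\|_{\mK}=\sup_{x\in\R^3}\int_{\R^3}k(x-y)|V(y)|\,dy,
\]
and let $\mK_0$ be the closure of the bounded compactly supported functions in this norm. This class contains $L^{3/2,1}\cap L^{3,1}$. By Newton's theorem it also contains every $V$ with $|V(x)|\le g(|x|)$, where $g$ is bounded and nonincreasing and $\int_0^\infty rg(r)\,dr<\infty$. For $V\in\mK_0$ we take $H$ to be the self-adjoint realization with domain in $H^{1/2}$; see Lemma~\ref{lem:sa}.

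Let $\mN$ be the space of bounded distributional solutions of $(D_m+V-m)\psi=0$ that tend to zero at infinity, and set
\[
\mN_\ell=\{\psi\in\mN:\ |\psi(x)|\les\la x\ra^{-1-\ell}\},\qquad \ell=0,1,2 .
\]
In Section~\ref{sec:class} we show that $\mN=\mN_0$ is finite dimensional and that $\mN_1$ is the eigenspace of $H$ at $m$. The elements of $\mN\setminus\mN_1$ are the resonances. We also show that $\dim\mN/\mN_1\le2$ and $\dim\mN_1/\mN_2\le6$, so that
\[
\kappa:=\dim\mN/\mN_2\le8 .
\]
Throughout, $\chi$ is a smooth real cutoff with $\chi(m)=1$, supported in a sufficiently small neighborhood of $m$.

\begin{theorem}\label{thm:main}
Let $V\in\mK_0$ be Hermitian. There are operators $K_t$ of rank at most $\kappa$, with $|K_t(x,y)|\les\la x\ra^{-1}\la y\ra^{-1}$ uniformly in $t$, such that
\begin{equation}\label{eq:main}
\big\|e^{-itH}P_{ac}(H)\chi(H)-\la t\ra^{-\frac12}K_t\big\|_{L^1\to L^\infty}\les\la t\ra^{-\frac32},\qquad t\in\R .
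\end{equation}
As $t\to+\infty$, $e^{imt}K_t$ converges in the $L^1\to L^\infty$ norm to an operator $K_\infty$ of rank exactly $\kappa$.
\end{theorem}

The limit is given explicitly in \eqref{eq:Kinf}. If $m$ is not an eigenvalue then $\kappa\le2$, which is the rank bound of \cite{EGT} in that case. A norm limit of operators of rank less than $\kappa$ has rank less than $\kappa$, so we obtain the following.

\begin{corollary}\label{cor:rank}
Let $V\in\mK_0$ be Hermitian. If $\kappa\ge1$, there is $c>0$ such that for all large $t$ and all operators $F$ of rank less than $\kappa$,
\[
\|e^{-itH}P_{ac}(H)\chi(H)-F\|_{L^1\to L^\infty}\ge ct^{-\frac12}.
\]
In particular, $\|e^{-itH}P_{ac}(H)\chi(H)\|_{L^1\to L^\infty}\les\la t\ra^{-3/2}$ if and only if every $\psi\in\mN$ is $O(\la x\ra^{-3})$.
\end{corollary}

The value $\kappa=8$ occurs. The four functions $u=(1-|x|^2)\la x\ra^{-3}$ and $u=x_j\la x\ra^{-3}$ solve $-\Delta u=15\la x\ra^{-4}u$. For $V=-\frac{15}{2m}\la x\ra^{-4}I_{uc}$, the spinors $(ue,-\frac i{2m}(\sigma\cdot\nabla u)e)$ with $e\in\C^2$ therefore span an eight dimensional complement of $\mN_2$ in $\mN$.

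The next theorem shows that the decay assumption cannot be relaxed.

\begin{theorem}\label{thm:sharp}
Let $g:[0,\infty)\to(0,\infty)$ be nonincreasing with $\int_0^\infty rg(r)\,dr=\infty$. There is a smooth Hermitian $V$ with $|V(x)|\les g(|x|)$ such that
\[
\limsup_{t\to\infty}\ t^{\frac12}\|e^{-itH}P_{ac}(H)\chi(H)\|_{L^1\to L^\infty}=\infty .
\]
One may arrange either that $m$ is a resonance and not an eigenvalue, or that $m$ is an eigenvalue.
\end{theorem}

For example, \eqref{eq:main} holds for all $|V|\les\la x\ra^{-2}\log^{-p}(2+|x|)$ exactly when $p>1$.

The unitary matrix $\alpha_1\alpha_2\alpha_3\beta$ anticommutes with $D_m$, so the same results hold at $-m$. Write $\kappa_\pm$ for the value of $\kappa$ at $\pm m$. The energy cutoff can be traded for smoothness of the data.

\begin{theorem}\label{thm:global}
Let $V$ be Hermitian and continuous, with $|V(x)|\les\la x\ra^{-2-\eps}$ for some $\eps>0$. There are $s=s(\eps)<\infty$ and operators $K_t$ of rank at most $\kappa_++\kappa_-$, uniformly bounded from $L^1$ to $L^\infty$, such that
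\[
\big\|e^{-itH}P_{ac}(H)\la H\ra^{-s}-\la t\ra^{-\frac12}K_t\big\|_{L^1\to L^\infty}\les\la t\ra^{-\frac32}.
\]
\end{theorem}

We do not find the optimal $s$. For smooth potentials with faster decay, Boussa\"id \cite{Bou} proved high energy bounds with a much smaller loss. Threshold obstructions for other Dirac operators are treated in \cite{EG,GLL,GLLRS}. As far as we know, the low energy theorems of \cite{EGT} have not previously been improved.

For Schr\"odinger operators in $\R^3$, threshold expansions go back to Jensen and Kato \cite{JK}, and the corresponding $L^1\to L^\infty$ bounds to Erdo\u{g}an and Schlag \cite{ES} and Yajima \cite{Yaj}. Beceanu \cite{Bec} reduced the hypotheses to $\la x\ra^2V\in L^{3/2,1}$ for a resonance and $\la x\ra^4V\in L^{3/2,1}$ for an eigenvalue, that is, to roughly $\la x\ra^{-4-}$ and $\la x\ra^{-6-}$. See also the recent space-time estimates in \cite{AL}. The $t^{-1/2}$ terms in \cite{Yaj,Bec} are given by closed formulas. Our $K_t$ is defined by oscillatory integrals, and we claim no rate for its convergence to $K_\infty$. This freedom is what allows us to reach critical decay. Goldberg \cite{Gol} showed that integrable eigenfunctions do not affect the decay rate. Moment conditions related to the one in Corollary~\ref{cor:rank} appear in \cite{GG} and, for wave operators, in \cite{CMY}.

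As in Beceanu and Goldberg \cite{BeGo} and in \cite{Bec}, we measure the dependence of the resolvent on the spectral parameter in a Wiener algebra. We remove the obstruction by a finite rank perturbation, a variant of the inversion scheme of Jensen and Nenciu \cite{JN}, and are left with a finite matrix. The main point is that no Taylor expansion of the free resolvent as an operator is needed. Each power of the spectral parameter that we extract comes from a vanishing moment of $V\psi$, and each vanishing moment gives $\psi$ one more power of decay. The two effects balance exactly, so no weight is ever placed on $V$.

We write $a\pm$ for $a\pm\eps$ with some $\eps>0$, and $L^{2,\nu}=\la x\ra^{-\nu}L^2$. For vector or matrix valued functions, $\la f,g\ra=\int f^*g\,dx$, and $fg^*$ is the operator with kernel $f(x)g(y)^*$. For a family of matrices or operators, $F^\sharp(z)=F(-z)^*$.

Section~\ref{sec:exp} contains the resolvent expansions, and Section~\ref{sec:disp} the proofs of Theorems~\ref{thm:main} and~\ref{thm:global}. In Section~\ref{sec:class} we classify the threshold solutions and prove the cancellation properties used in Section~\ref{sec:exp}. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}.

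\section{Resolvent expansions around threshold}\label{sec:exp}

Let $\lambda=\lambda(z)=\sqrt{m^2+z^2}$, let $R_0(z)$ be convolution with $e^{iz|x|}/(4\pi|x|)$, and let $\mR_0(z)=(D_m+\lambda)R_0(z)$. For $z>0$ we have $\mR_0(\pm z)=(D_m-\lambda\mp i0)^{-1}$. With $r=|x-y|$ and $\theta=(x-y)/r$,
\begin{equation}\label{eq:free}
\begin{split}
\mR_0(z)(x,y)&=\frac{e^{izr}}{4\pi r}\Big[\Big(z+\frac ir\Big)\alpha\cdot\theta+m\beta+\lambda\Big],\\
\partial_z\mR_0(z)(x,y)&=\frac{e^{izr}}{4\pi}\Big[iz\,\alpha\cdot\theta+im\beta+i\lambda+\frac z{\lambda r}\Big].
\end{split}
\end{equation}
We put $\mG_0=\mR_0(0)$ and note that $\mR_0^\sharp=\mR_0$.

For $U\ge0$ we use the following inequalities repeatedly:
\begin{equation}\label{eq:3G}
\begin{gathered}
\int k(x-y)U(y)k(y-x')\,dy\les\|U\|_{\mK}\,k(x-x'),\\
\int\frac{U(y)}{\la y\ra}\,dy\le\|U\|_{\mK},\qquad
\int k(x-y)\frac{U(y)}{\la y\ra}\,dy\les\frac{\|U\|_{\mK}}{\la x\ra}.
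\end{gathered}
\end{equation}
The first holds because one of $|x-y|$, $|y-x'|$ is at least $|x-x'|/2$. The last follows from $\la x\ra\le\la y\ra+|x-y|$. By a \emph{splitting} we mean a decomposition $V=V_1+V_2$ in which $V_1$ is bounded with compact support and $\|V_2\|_{\mK}$ is as small as required.

We also consider $H_W=D_m+W$ with $W=V+ww^*$, where $w$ is a $4\times n$ matrix with entries in $C_c^\infty$. The case $w=0$ is allowed. Let $U$ be the sum of $|V|$ and the indicator function of the support of $w$. Identifying $k$ with the convolution operator, $W$ is dominated by $C(U+UkU)$. For $0<\delta\le1$ set
\[
k_\delta(x)=k(x)\min(1,\delta\la x\ra),\qquad\omega(\delta)=\sup_x\int k_\delta(x-y)U(y)\,dy .
\]
A splitting shows that $\omega(\delta)\to0$ as $\delta\to0$. Together with the Arzel\`a--Ascoli theorem, it also shows that $\mR_0(z)W$ is compact on $L^\infty$ with range in $C_0$. This operator is norm continuous in $z$ in the closed upper half plane near the real axis, since $|\mR_0(z)-\mR_0(z')|\les k_{|z-z'|}$ locally.

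\begin{lemma}\label{lem:sa}
The operator $H_W$ is self-adjoint on $\{u\in H^{1/2}:(D_m+W)u\in L^2\}$, and its spectrum in $(-m,m)$ is discrete. For large $\mu$ there is $c>0$ such that
\[
|(H_W\pm i\mu)^{-1}(x,y)|\les e^{-c|x-y|}|x-y|^{-2}.
\]
Consequently $(H_W\pm i\mu)^{-2}$ maps $L^1$ to $L^2$ and $L^2$ to $L^\infty$, and composition with $(H_W\pm i\mu)^{-3}$ turns kernels of size $1+k(x-y)$ into bounded kernels.
\end{lemma}

\begin{proof}
Schur's test with weight $|V|^{1/2}$ gives $\||V|^{1/2}|\nabla|^{-1}|V|^{1/2}\|_{L^2\to L^2}\les\|V\|_{\mK}$. By a splitting, $W:H^{1/2}\to H^{-1/2}$ is compact. Hence $D_m+W\pm i\mu:H^{1/2}\to H^{-1/2}$ is Fredholm of index zero, and it is injective by symmetry. This proves self-adjointness, and Weyl's theorem gives the statement on the spectrum.

Let $g_\mu(x)=e^{-\mu|x|/4}|x|^{-2}$. The kernel of $(D_m\pm i\mu)^{-1}$ is $O(g_{2\mu})$ uniformly in $\mu\ge m$. As in \eqref{eq:3G}, $g_{2\mu}Ug_\mu\les\|g_\mu*U\|_\infty\,g_\mu$, and $\|g_\mu*U\|_\infty\to0$ as $\mu\to\infty$. Thus for large $\mu$ the Born series for $R=(H\pm i\mu)^{-1}$ converges and has kernel $O(g_\mu)$. The resolvent of $H_W$ is $R-Rw(I+\la w,Rw\ra)^{-1}w^*R$, and the correction has a bounded kernel that decays exponentially in both variables. The last assertions follow from Young's inequality, since $e^{-c|x|}|x|^{-2}\in L^1\cap L^{4/3}$ and $k\in L^{4/3}+L^\infty$.
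\end{proof}

\subsection{Wiener algebras}
Fix an interval $|z-z_0|\le\delta$, with $z_0\in\R$ and $\delta\le1$. Let $\mA$ be the Banach algebra of restrictions to this interval of functions $F(z)=\int e^{iz\rho}d\nu(\rho)$, normed by the infimum of the total variation of $\nu$. We use the same notation for matrix valued functions. Let $\mA_1=\{F\in C^1:F,F'\in\mA\}$, with norm $\|F\|_\mA+\|F'\|_\mA$.

By inserting a cutoff one sees that $\|F\|_\mA\les\|F\|_{C^2([z_0-2,z_0+2])}$, and by scaling that $\|z-z_0\|_\mA\les\delta$. Writing a difference quotient as an average of derivatives gives
\begin{equation}\label{eq:quot}
\Big\|\frac{F(z)-F(z_0)}{z-z_0}\Big\|_\mA\le\|F'\|_\mA,\qquad\|e^{iz\rho}-e^{iz_0\rho}\|_\mA\les\min(1,\delta|\rho|).
\end{equation}
By dominated convergence, $\|F-F(z_0)\|_\mA\to0$ as $\delta\to0$ for each $F\in\mA$. Therefore, if $F(z_0)$ is invertible, then $F^{-1}\in\mA$ on a smaller interval.

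When $z_0=0$ we also use $\mA_0=\{F\in\mA:zF\in\mA_1\}$, with norm $\|zF\|_{\mA_1}$. By \eqref{eq:quot},
\[
\mA_1\subset\mA_0\subset\mA,\qquad z\mA_0=\{F\in\mA_1:F(0)=0\}.
\]
Both $\mA_0$ and $\mA_1$ are algebras in which local inversion is possible. For $\mA_0$ this follows from
\[
(zFG)'=(zF)'G+F(zG)'-FG,\qquad(zF^{-1})'=2F^{-1}-F^{-1}(zF)'F^{-1}.
\]
Finally, $\mX$ denotes the class of functions $\phi(z,x)$ such that
\[
\|\phi(\cdot,x)\|_\mA\les\la x\ra^{-1},\qquad\|\partial_z\phi(\cdot,x)\|_\mA\les1 .
\]

\subsection{Regular energies}

\begin{prop}\label{prop:reg}
Let $z_0\in\R$ and assume that $I+\mR_0(z_0)W$ is injective on $L^\infty$. For small $\delta$, the operator $\mR_W(z)=(I+\mR_0(z)W)^{-1}\mR_0(z)$ exists for $|z-z_0|\le\delta$, and its kernel satisfies
\begin{equation}\label{eq:reg}
\|\mR_W(\cdot)(x,y)\|_\mA\les k(x-y),\qquad\|\partial_z\mR_W(\cdot)(x,y)\|_\mA\les1+k(x-y).
\end{equation}
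More precisely, suppose $|\mR_W(z_0)(x,y)|\le\Gamma k(x-y)$ with $\Gamma\ge\la z_0\ra$. Then any $\delta\le1$ with $\omega(\delta)\le c\Gamma^{-4}$ is admissible, and the constants in \eqref{eq:reg} are at most $C\Gamma^9$, where $c$ and $C$ do not depend on $z_0$.
\end{prop}

\begin{proof}
Let $G=\mR_0(z_0)$. By the Fredholm alternative $I+GW$ is invertible on $L^\infty$. Put $R_*=\mR_W(z_0)$, so that $(I+GW)^{-1}=I-R_*W$.

We first show that $|R_*(x,y)|\les k(x-y)$. Take a splitting of $V$. By \eqref{eq:3G} and a Neumann series, $R_2=(I+GV_2)^{-1}G$ has kernel $O(k)$. Let $X=R_2(V_1+ww^*)$. Its kernel is $O(k(x-y)\mathbf 1_B(y))$ for some ball $B$. Since $I+GW=(I+GV_2)(I+X)$,
\[
R_*=(I+X)^{-1}R_2=\sum_{j=0}^3(-X)^jR_2+X(I+X)^{-1}X^3R_2 .
\]
The sum has kernel $O(k)$. By Young's inequality and $k\in L^{4/3}_{loc}$, the kernel of $X^3R_2$ is $O(\la y\ra^{-1})$. Moreover $X$ maps $L^\infty$ to $\la x\ra^{-1}L^\infty$. Hence the last term has kernel $O(\la x\ra^{-1}\la y\ra^{-1})$, which is $O(k(x-y))$.

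Now let $\mD(z)=\mR_0(z)-G$ and $T=W-WR_*W$. Then $I+\mR_0W=(I+\mD T)(I+GW)$, and $T$ is dominated by $C\Gamma(U+UkU)$. By \eqref{eq:free} and \eqref{eq:quot}, the kernels satisfy
\[
\|\mR_0\|_\mA\les\Gamma k,\qquad\|\partial_z\mR_0\|_\mA\les\Gamma(1+k),\qquad\|\mD\|_\mA\les\Gamma k_\delta .
\]
We claim that $k_\delta(U+UkU)k_\delta\les\omega(\delta)k$. In each integral defining this kernel at $(x,y)$, one of the at most three links has length at least $|x-y|/3$. We bound that link by $9k(x-y)$. At least one factor $k_\delta$ remains, and integrating it gives $\omega(\delta)$. This proves the claim.

It follows that $\|\mD T\mD\|_\mA\les\Gamma^3\omega(\delta)k$. So $(\mD T)^2$ acts with norm $O(\Gamma^4\omega(\delta))$ on kernels of $\mA$ norm $O(k)$, and also on $L^\infty$. If $\omega(\delta)\le c\Gamma^{-4}$, the series
\[
\mR_W(z)=(I-R_*W)\sum_{j\ge0}(-\mD(z)T)^j\mR_0(z)
\]
converges and gives $\|\mR_W\|_\mA\les\Gamma^4k$. Finally,
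\[
\mR_W(z)-\mR_W(z')=(I-\mR_W(z)W)\big(\mR_0(z)-\mR_0(z')\big)(I-W\mR_W(z')).
\]
By \eqref{eq:3G} and dominated convergence, $\partial_z\mR_W=(I-\mR_WW)(\partial_z\mR_0)(I-W\mR_W)$, and this kernel has $\mA$ norm $O(\Gamma^9(1+k))$.
\end{proof}

These operators are the boundary values of the resolvent. Indeed, let $h\in C_c^\infty$, $\operatorname{Im}z>0$ and $\lambda(z)\notin\R$. Then $u=(H_W-\lambda)^{-1}h$ is bounded, by Lemma~\ref{lem:sa} and two applications of the first resolvent identity, and it solves $(I+\mR_0(z)W)u=\mR_0(z)h$. By norm continuity, $\mR_W(\pm z)=(H_W-\lambda\mp i0)^{-1}$ for $z>0$, locally uniformly in $z$. In particular $\mR_W^\sharp=\mR_W$.

\subsection{Expansion in the presence of obstructions}
From now on in this section $z_0=0$. We arrange a basis of $\mN$ as the columns of a matrix $\Psi=(\Psi_0,\Psi_1,\Psi_2)$. Here $\Psi_2$ is an orthonormal basis of $\mN_2$, $\Psi_1$ is an orthonormal basis of $\mN_1\ominus\mN_2$, and $\Psi_0$ is a basis of a complement of $\mN_1$. Matrices are divided into blocks accordingly, and empty blocks are omitted. The subscript $s$ denotes blocks $0$ and $1$ together, so $\Psi_s$ has $\kappa$ columns. Put
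\[
f=-V\Psi,\qquad Z=\diag\big(I,\,izI,\,(iz)^2I\big),\qquad J=\diag(0,I,I).
\]
Then $Z^\sharp=Z$. By Proposition~\ref{prop:class} below, $f\in L^1$ and $\Psi=\mG_0f$. The same proposition gives constant matrices $a,d_1,d_2,d_3$ with
\[
\Psi_0=\frac a{|x|}+o(|x|^{-1}),\qquad\Psi_1=\sum_j\frac{x_jd_j}{|x|^3}+o(|x|^{-2}),
\]
such that $a^*a$ and $d^*d:=\sum_jd_j^*d_j$ are positive definite. The next statement is also proved in Section~\ref{sec:class}.

\begin{prop}\label{prop:cancel}
The block $\Psi_0$ can be chosen so that the following hold.
\begin{enumerate}
\item[(a)] $(\mR_0(z)-\mG_0)f=\phi Z$, where $\phi\in\mX$ and $\phi_s(0,\cdot)=0$.
\item[(b)] $2m\la f,(\mR_0(z)-\mG_0)f\ra=z^2J+ZLZ$, where $L\in\mA_1$ satisfies
\begin{equation}\label{eq:L}
L_{\ell\ell'}(0)=0\ \text{ unless }\ell=\ell'=2,\qquad
L_{ss}'(0)=\diag\Big(4\pi i\,a^*a,\ -\frac{4\pi i}3d^*d\Big).
\end{equation}
\end{enumerate}
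\end{prop}

Choose $w$ with $\la w,\Psi\ra=I$ and let $W=V+ww^*$. Then $I+\mG_0W$ is injective on $L^\infty$. Indeed, if $u+\mG_0Wu=0$, then pairing with $f$ gives
\[
0=-\la\Psi,Vu\ra+\la\Psi,Wu\ra=\la w,u\ra .
\]
Hence $u+\mG_0Vu=0$, so $u\in\mN$, and $\la w,u\ra=0$ forces $u=0$. Thus Proposition~\ref{prop:reg} applies to $W$ at $z_0=0$. Define the positive definite $\kappa\times\kappa$ matrix
\[
Q=\diag\Big(\frac1{4\pi}(a^*a)^{-1},\ \frac{4\pi}3d^*d\Big),
\]
and let $P_m=\Psi_1\Psi_1^*+\Psi_2\Psi_2^*$ be the projection onto the eigenspace.

\begin{prop}\label{prop:exp}
For small $\delta$ and $0<|z|\le\delta$, the boundary values $\mR_V(z)$ of the resolvent of $H$ exist, locally uniformly in $z$, and
\begin{equation}\label{eq:exp}
\mR_V(z)=\mR_W(z)-2m\Big[\frac{P_m}{z^2}+\frac1z\Psi_sB(z)\Psi_s^*+\Theta(z)\Psi_s^*+\Psi_s\Theta^\sharp(z)+\mathcal E(z)\Big].
\end{equation}
Here $B\in\mA_0$, $B(0)=-iQ$, and
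\[
\|\Theta(\cdot,x)\|_{\mA_0}\les1,\qquad\|z\Theta(\cdot,x)\|_\mA\les\la x\ra^{-1},\qquad\|\mathcal E(\cdot)(x,y)\|_{\mA_1}\les1 .
\]
\end{prop}

\begin{proof}
We shrink $\delta$ finitely many times without comment. Let $u(z)=\mR_W(z)w$ and $N(z)=2m(\la w,u(z)\ra-I)$. Then $N^\sharp=N$. Since $H=H_W-ww^*$, passing to the limit from nonreal energies gives
\begin{equation}\label{eq:krein}
\mR_V=\mR_W-2m\,uN^{-1}u^\sharp
\end{equation}
wherever $N(z)$ is invertible.

We first compute $u$ and $N$. From $w=f+W\Psi$ and $\Psi=\mG_0f$ we get
\[
(I+\mR_0W)(u-\Psi)=(\mR_0-\mG_0)f=\phi Z .
\]
Therefore
\[
u=\Psi+\Phi Z,\qquad\Phi=(I-\mR_WW)\phi .
\]
By \eqref{eq:3G} and \eqref{eq:reg}, $\Phi\in\mX$, and $\Phi_s(0,\cdot)=0$. Using $\Psi=\mR_0(-z)f-\phi(-z)Z(-z)$, we find
\[
\la w,\Phi\ra=\la f,\Phi\ra+\la\Psi,W\Phi\ra=\la f,\phi\ra-ZY,\qquad Y(z)=\la\phi(-z),W\Phi(z)\ra .
\]
When $Y$ is differentiated, the undifferentiated factor still supplies $\la x\ra^{-1}$, so $Y\in\mA_1$ by \eqref{eq:3G}. Also $Y_{\ell\ell'}(0)=0$ unless $\ell=\ell'=2$, and $Y_{ss}'(0)=0$. Since $N=2m\la w,\Phi\ra Z$, after renaming $L-2mY$ as $L$ we have
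\[
N=z^2J+ZLZ,\qquad L\in\mA_1,
\]
and \eqref{eq:L} still holds.

Next we eliminate block $2$. We have $N_{22}=z^2(I+z^2L_{22})$ and $N_{2s}=-z^2L_{2s}Z_s$. The Schur complement formula gives
\[
uN^{-1}u^\sharp=u_2N_{22}^{-1}u_2^\sharp+v\Sigma^{-1}v^\sharp,
\]
provided $\Sigma$ is invertible, where
\begin{align*}
v&=u_s-u_2N_{22}^{-1}N_{2s}=\Psi_s+\Xi Z_s,\qquad\Xi=\Phi_s+u_2(I+z^2L_{22})^{-1}L_{2s},\\
\Sigma&=N_{ss}-N_{s2}N_{22}^{-1}N_{2s}=z^2J_s+Z_s\big[L_{ss}-z^2L_{s2}(I+z^2L_{22})^{-1}L_{2s}\big]Z_s .
\end{align*}
Since $u_2=\Psi_2-z^2\Phi_2$, the kernel of $u_2N_{22}^{-1}u_2^\sharp-z^{-2}\Psi_2\Psi_2^*$ is bounded in $\mA_1$. By \eqref{eq:L}, $\Xi\in\mX$ and $\Xi(0,\cdot)=0$, so $\Xi/z$ is bounded in $\mA_0$.

The bracket in the formula for $\Sigma$ equals $zC(z)$, with $C\in\mA_0$ and $C(0)=L_{ss}'(0)$. Thus
\[
\Sigma=\begin{pmatrix}zC_{00}&iz^2C_{01}\\ iz^2C_{10}&z^2(I-zC_{11})\end{pmatrix}.
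\]
The matrix $C_{00}(0)$ is invertible, so $C_{00}^{-1}\in\mA_0$. Let $S=I-zC_{11}+zC_{10}C_{00}^{-1}C_{01}$. Then $S\in\mA_1$, $S(0)=I$ and $S'(0)=-C_{11}(0)$. A second Schur complement shows that $\Sigma$ is invertible for $z\ne0$, with
\[
\Sigma^{-1}=\frac{J_s}{z^2}+\frac Bz,\qquad
B=\begin{pmatrix}C_{00}^{-1}-zC_{00}^{-1}C_{01}S^{-1}C_{10}C_{00}^{-1}&-iC_{00}^{-1}C_{01}S^{-1}\\ -iS^{-1}C_{10}C_{00}^{-1}&(S^{-1}-I)/z\end{pmatrix}.
\]
Hence $B\in\mA_0$ and $B(0)=\diag(C_{00}(0)^{-1},C_{11}(0))=-iQ$.

Finally set $\Theta=\Xi Z_s\Sigma^{-1}=z^{-1}\Xi\,(iJ_s+Z_sB)$. It obeys the stated bounds, and
\[
v\Sigma^{-1}v^\sharp=\Psi_s\Sigma^{-1}\Psi_s^*+\Theta\Psi_s^*+\Psi_s\Theta^\sharp+\Theta Z_s\Xi^\sharp .
\]
The last kernel is $z$ times a kernel bounded in $\mA_0$, so it is bounded in $\mA_1$. Substituting into \eqref{eq:krein} proves \eqref{eq:exp}.
\end{proof}

\section{Dispersive estimates}\label{sec:disp}

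For a smooth function $\eta$ supported in $|z-z_0|<\delta$, let
\[
\mI_t[F]=\int_\R e^{-it\lambda(z)}\eta(z)F(z)\,dz .
\]

\begin{lemma}\label{lem:osc}
For $t\ge1$,
\begin{equation}\label{eq:osc1}
|\mI_t[F]|\les t^{-\frac12}\|F\|_\mA,\qquad|\mI_t[zF]|\les t^{-\frac32}\|F\|_{\mA_1},
\end{equation}
with constants $O(\la z_0\ra^3\|\eta\|_{C^2})$. If $z_0=0$, then also
\begin{equation}\label{eq:osc2}
|\mI_t[zF]|\les t^{-1}\|F\|_{\mA_0},\qquad
\lim_{t\to\infty}t^{\frac12}e^{imt}\mI_t[F]=e^{-\frac{i\pi}4}\sqrt{2\pi m}\,\eta(0)F(0),
\end{equation}
where the limit holds for every $F\in\mA$.
\end{lemma}

\begin{proof}
Since $\lambda''=m^2\lambda^{-3}$, van der Corput's lemma \cite{St} gives the first bound for $F=e^{iz\rho}$, uniformly in $\rho$. Integrating in $\rho$ gives it for all $F\in\mA$. The second bound follows after an integration by parts based on $ze^{-it\lambda}=it^{-1}\lambda\,\partial_ze^{-it\lambda}$. The limit holds for $F=e^{iz\rho}$ by stationary phase, and in general by dominated convergence in $\rho$.

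For the remaining bound write $(zF)'=\int e^{iz\rho}d\nu(\rho)$, so that
\[
zF=\int h_\rho\,d\nu(\rho),\qquad h_\rho(z)=\frac{e^{iz\rho}-1}{i\rho}=z\int_0^1e^{i\tau z\rho}d\tau .
\]
The two bounds in \eqref{eq:osc1} give $|\mI_t[h_\rho]|\les\min\big(t^{-1/2}|\rho|^{-1},\,t^{-3/2}\la\rho\ra\big)\les t^{-1}$.
\end{proof}

\subsection{Regular energies}
Suppose Proposition~\ref{prop:reg} applies at $z_0\ge0$. Let $\chi_1$ be a smooth function such that $z\mapsto\chi_1(\lambda(z))$ is supported in $||z|-z_0|<\delta$, and such that $\chi_1$ is compactly supported in $(-m,\infty)$. Then
\begin{equation}\label{eq:regdisp}
\|e^{-itH_W}P_{ac}(H_W)\chi_1(H_W)\|_{L^1\to L^\infty}\les\la t\ra^{-\frac32}.
\end{equation}
For $|t|\le1$ this follows from the spectral theorem and the mapping properties of $(H_W\pm i\mu)^{-2}$. For $t\ge1$ we use Stone's formula,
\begin{equation}\label{eq:stone}
e^{-itH_W}P_{ac}(H_W)\chi_1(H_W)=\frac1{2\pi i}\int_\R e^{-it\lambda}\chi_1(\lambda)\frac z\lambda\,\mR_W(z)\,dz .
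\end{equation}
By \eqref{eq:reg} and \eqref{eq:osc1}, the kernel is $O(t^{-3/2}(1+k(x-y)))$. Apply this with $(\lambda-i\mu)^3\chi_1(\lambda)$ in place of $\chi_1$, and compose with $(H_W-i\mu)^{-3}$. Lemma~\ref{lem:sa} then gives \eqref{eq:regdisp}. Negative times follow by taking adjoints. The constant in \eqref{eq:regdisp} is bounded by a fixed polynomial in $\Gamma$ times $\|\chi_1\|_{C^2}$.

\subsection{Dispersive estimates at the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On any bounded time interval we may take $K_t=0$, by Lemma~\ref{lem:sa}. For negative $t$ we take $K_t=K_{-t}^*$. So let $t$ be large and positive, and put $\eta=\chi(\lambda)/(2\pi i\lambda)$.

By Proposition~\ref{prop:exp} the spectrum of $H$ is absolutely continuous just above $m$, and by Lemma~\ref{lem:sa} it is discrete just below $m$. Stone's formula therefore expresses $e^{-itH}P_{ac}(H)\chi(H)$ as the principal value of $\mI_t[z\mR_V]$ at $z=0$. We insert \eqref{eq:exp}. The term $P_m$ has an odd integrand and contributes zero. The terms $\mR_W$ and $\mathcal E$ contribute $O(t^{-3/2})$, by \eqref{eq:regdisp}, \eqref{eq:stone} and \eqref{eq:osc1}. Hence, uniformly in $x$ and $y$, the kernel of the evolution equals
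\begin{equation}\label{eq:three}
\Psi_s(x)A_t\Psi_s(y)^*+b_t(x)\Psi_s(y)^*+\Psi_s(x)c_t(y)+O(t^{-\frac32}),
\end{equation}
where $A_t=-2m\mI_t[B]$, $b_t=-2m\mI_t[z\Theta]$ and $c_t=-2m\mI_t[z\Theta^\sharp]$. If $\kappa=0$ the proof is complete.

Otherwise, Lemma~\ref{lem:osc} gives
\[
t^{\frac12}e^{imt}A_t\to e^{-\frac{i\pi}4}\sqrt{\frac{2m}\pi}\,Q,\qquad
|b_t(x)|+|c_t(x)|\les\min\big(t^{-1},\,t^{-\frac12}\la x\ra^{-1}\big).
\]
Since $Q$ is invertible, $|A_t^{-1}|\les t^{1/2}$ for large $t$. Define
\[
K_t(x,y)=\la t\ra^{\frac12}\big(\Psi_s(x)+b_t(x)A_t^{-1}\big)A_t\big(\Psi_s(y)^*+A_t^{-1}c_t(y)\big).
\]
This operator has rank at most $\kappa$. The kernel $\la t\ra^{-1/2}K_t$ differs from the sum of the first three terms in \eqref{eq:three} by $b_t(x)A_t^{-1}c_t(y)=O(t^{-3/2})$. This proves \eqref{eq:main}.

The corrections $b_tA_t^{-1}$ and $A_t^{-1}c_t$ are $O(\min(t^{-1/2},\la\cdot\ra^{-1}))$. Therefore $|K_t(x,y)|\les\la x\ra^{-1}\la y\ra^{-1}$, and $e^{imt}K_t(x,y)$ converges uniformly to
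\begin{equation}\label{eq:Kinf}
K_\infty(x,y)=e^{-\frac{i\pi}4}\sqrt{\frac{2m}\pi}\ \Psi_s(x)Q\Psi_s(y)^* .
\end{equation}
The columns of $\Psi_s$ are linearly independent, so $K_\infty$ has rank $\kappa$.
\end{proof}

\subsection{Removing the energy cutoff}\label{sec:high}
We use the following form of the limiting absorption principle. Let $V$ be Hermitian and continuous with $|V|\les\la x\ra^{-1-}$, and let $\nu>\frac12$. Then $H$ has no eigenvalues with $|\lambda|>m$ \cite{BG,BC}. The limits $(H-\lambda\mp i0)^{-1}:L^{2,\nu}\to L^{2,-\nu}$ exist locally uniformly for $|\lambda|>m$ \cite{BH,GM}. Their norms remain bounded as $|\lambda|\to\infty$; see \cite[Theorem 1.2]{EGG} and the remark following it.

\begin{proof}[Proof of Theorem~\ref{thm:global}]
We may assume $\eps\le1$ and consider only positive energies. Take $w=0$ and $\frac12<\nu<\frac12+\eps$. For $z_0\ne0$ let $G=\mR_0(z_0)$, and let $R_*$ be the corresponding boundary value of the resolvent of $H$.

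Suppose $u\in L^\infty$ and $u+GVu=0$. A splitting gives $u=-(I+GV_2)^{-1}GV_1u=O(\la x\ra^{-1})$, so $u\in L^{2,-\nu}$. On that space $I-R_*V$ inverts $I+GV$, and hence $u=0$. Thus Proposition~\ref{prop:reg} applies.

To estimate $\Gamma$, write
\[
R_*=\sum_{j=0}^3(-GV)^jG+GVGV\,R_*\,VGVG .
\]
Since $V$ is bounded, \eqref{eq:3G} and the identity $|x|^{-2}*|x|^{-2}=C|x|^{-1}$ give $|GVG(x,y)|\les\la z_0\ra^2|x-y|^{-1}$. Since $2(2+\eps-\nu)>3$, the norm of $|V(y)||x-y|^{-1}$ in $L^{2,\nu}_y$ is $O(\la x\ra^{-1})$. So the last term has kernel $O(\la z_0\ra^4\la x\ra^{-1}\la y\ra^{-1})$. We may therefore take $\Gamma=C\la z_0\ra^4$, uniformly for $z_0$ away from zero.

From $k_\delta(x)\le\delta^{\eps/2}\la x\ra^{\eps/2}k(x)$ we get $\omega(\delta)\les\delta^{\eps/2}$, so $\delta=c\la z_0\ra^{-32/\eps}$ is admissible. Decompose $\la\lambda\ra^{-s}$ into a piece near $m$ and pieces supported in admissible windows. Theorem~\ref{thm:main} handles the first piece. For some $M=M(\eps)$, the range $\lambda\sim2^j$ requires $O(2^{jM})$ windows, and by \eqref{eq:regdisp} each of them contributes $O(2^{j(M-s)}\la t\ra^{-3/2})$. The sum converges if $s>2M$.
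\end{proof}

\section{Classification of threshold spectral subspaces}\label{sec:class}

This section does not depend on Propositions~\ref{prop:cancel} and~\ref{prop:exp}. For $\psi\in\mN$ write $f=-V\psi$. Whenever the integrals converge, set
\[
a(\psi)=\frac1{4\pi}\int2mI_{uc}f\,dy,\qquad d_j(\psi)=\frac1{4\pi}\int(2my_jI_{uc}+i\alpha_j)f\,dy .
\]
The bootstrap in the next proof adapts one used for Schr\"odinger operators in \cite{Bec}.

\begin{prop}\label{prop:class}
The space $\mN$ is the kernel of $I+\mG_0V$ on $L^\infty$, and it is finite dimensional. Moreover:
\begin{enumerate}
\item[(i)] $\mN=\mN_0$, and $\psi=a(\psi)|x|^{-1}+o(|x|^{-1})$ for $\psi\in\mN$.
\item[(ii)] $\mN_1=\ker a$, and $\psi=\sum_jx_jd_j(\psi)|x|^{-3}+o(|x|^{-2})$ for $\psi\in\mN_1$.
\item[(iii)] $\mN_2=\{\psi\in\mN_1:d_1(\psi)=d_2(\psi)=d_3(\psi)=0\}$.
\item[(iv)] $\mN_1$ is the eigenspace of $H$ at $m$, $\dim\mN/\mN_1\le2$, and $\dim\mN_1/\mN_2\le6$.
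\end{enumerate}
\end{prop}

\begin{proof}
Recall that $\mG_0V$ is compact on $L^\infty$ with range in $C_0$, and that $(D_m-m)\mG_0=I$. If $\psi\in\mN$, then $\psi+\mG_0V\psi$ is annihilated by $D_m-m$. It is thus harmonic and tends to zero, so it vanishes. The converse is immediate.

We have $\mG_0(x,y)=(2mI_{uc}+i\alpha\cdot\nabla_y)(4\pi|x-y|)^{-1}$. For $|x|\ge1$ let $p_\ell(x,\cdot)$ be the Taylor polynomial of degree $\ell-1$ of $(4\pi|x-\cdot|)^{-1}$ at the origin. Set $p_\ell=0$ if $|x|<1$ or $\ell=0$. Define
\[
\mG^{(\ell)}(x,y)=\mG_0(x,y)-(2mI_{uc}+i\alpha\cdot\nabla_y)p_\ell(x,y),\qquad\ell=0,1,2 .
\]
If $|x|\ge2\la y\ra$, Taylor's theorem gives $|\mG^{(\ell)}|\les\la y\ra^\ell|x|^{-\ell-1}$. If $|x|\le2\la y\ra$, then $|\mG^{(\ell)}|\les k(x-y)+\la y\ra^{\ell-1}\la x\ra^{-\ell}$. In both regions,
\[
|\mG^{(\ell)}(x,y)|\les\big(k(x-y)+\la y\ra^{-1}\big)\frac{\la y\ra^j}{\la x\ra^j},\qquad j=\ell,\ \ell+1 .
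\]
Hence, for any splitting, $\mG^{(\ell)}V_2$ has norm $O(\|V_2\|_\mK)$ on $Y_j=\la x\ra^{-j}L^\infty$ for $j=\ell$ and $j=\ell+1$.

Suppose that $\psi\in\mN\cap Y_\ell$, that $a(\psi)=0$ if $\ell\ge1$, and that all $d_j(\psi)=0$ if $\ell=2$. These moments converge by \eqref{eq:3G}. Then $\psi=-\mG^{(\ell)}V\psi$, so
\[
(I+\mG^{(\ell)}V_2)\psi=-\mG^{(\ell)}V_1\psi\in Y_{\ell+1}.
\]
The Neumann series converges in both $Y_\ell$ and $Y_{\ell+1}$, and therefore $\psi\in Y_{\ell+1}$. Applying this for $\ell=0,1,2$ in turn gives the decay asserted in (i)--(iii).

For the asymptotics let $\ell\le1$. We now know that $\mG^{(\ell)}V_2\psi=O(\|V_2\|_\mK\la x\ra^{-\ell-1})$. Up to an error $O_{V_1}(|x|^{-\ell-2})$, the function $-\mG^{(\ell)}V_1\psi$ equals the claimed leading term with $V_1$ in place of $V$. Letting $\|V_2\|_\mK\to0$ proves the asymptotics, and these give the reverse inclusions in (ii) and (iii).

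By Lemma~\ref{lem:sa}, an eigenfunction $\psi=(m-i\mu)^2(H-i\mu)^{-2}\psi$ is dominated by a convolution of two $L^2$ functions. It thus lies in $\mN\cap L^2$, which equals $\mN_1$ by (i) and (ii). Conversely, if $\psi\in\mN_1$, then $|V|^{1/2}\psi\in L^2$. So $V\psi\in H^{-1/2}$, and the equation gives $\psi\in H^{1/2}$.

Finally, $a(\psi)$ lies in the two dimensional range of $I_{uc}$. If $a(\psi)=0$, then the upper components of $\int f$ vanish, so each $d_j(\psi)$ lies in that range too. This proves the dimension bounds.
\end{proof}

For $\psi\in\mN_\ell$ we have $|f|\les|V|\la y\ra^{-1-\ell}$. The distribution $q=(D_m+m)f=-\Delta\psi$ acts on scalar functions by
\[
q(\varphi)=\int(2m\varphi I_{uc}+i\alpha\cdot\nabla\varphi)f\,dy .
\]
Thus $q(1)=4\pi a(\psi)$ and $q(y_j)=4\pi d_j(\psi)$. The next lemma converts vanishing moments into derivatives without any loss of decay.

\begin{lemma}\label{lem:meas}
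Let $\psi\in\mN_\ell$ with $\ell=1$ or $2$. There are finite $\C^4$ valued measures $\mu_\gamma$, $|\gamma|=\ell$, such that
\begin{equation}\label{eq:meas}
q(\varphi)=(-1)^\ell\sum_{|\gamma|=\ell}\int\partial^\gamma\varphi\,d\mu_\gamma,\qquad\int\frac{d|\mu_\gamma|(y)}{|x-y|}\les\frac1{\la x\ra}.
\end{equation}
The identity holds for all smooth $\varphi$ whose derivatives of order $\ell$ are bounded.
\end{lemma}

\begin{proof}
The functional $q$ annihilates polynomials of degree less than $\ell$. Fix $c$ in the unit ball. Subtract from $\varphi$ its Taylor polynomial of degree $\ell-1$ at $c$, and use the integral form of the remainder for $\varphi$ and $\nabla\varphi$. This gives the identity in \eqref{eq:meas} with measures $\mu_{\gamma,c}$. They are dominated by a constant times the image of the finite measure
\[
|V(y)|\la y\ra^{-1}dy\,(d\tau+\delta_{\tau=1}),\qquad0<\tau\le1,
\]
under the map $(y,\tau)\mapsto y_\tau=c+\tau(y-c)$. Let $x_\tau=c+(x-c)/\tau$. Since $|x-c|\le|x-y_\tau|+2\tau\la y\ra$ and $|x-y_\tau|=\tau|x_\tau-y|$,
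\[
\frac{|x-c|}{|x-y_\tau|\la y\ra}\le\frac1{\la y\ra}+\frac2{|x_\tau-y|}.
\]
Hence $\int|x-y|^{-1}d|\mu_{\gamma,c}|(y)\les\|V\|_\mK|x-c|^{-1}$. Averaging over $c$ in the unit ball proves the lemma.
\end{proof}

For $j\ge0$ let
\[
e_j(\tau)=\tau^{-j}\Big(e^{i\tau}-\sum_{l<j}\frac{(i\tau)^l}{l!}\Big),\qquad E_j(z,x)=\frac{(z|x|)^je_j(z|x|)}{4\pi|x|}.
\]
Thus $E_1$ is the kernel of $R_0(z)-R_0(0)$, and
\begin{equation}\label{eq:Ej}
E_1=\frac{iz}{4\pi}+E_2,\qquad E_2=-\frac{z^2|x|}{8\pi}+E_3,\qquad E_3=-\frac{iz^3|x|^2}{24\pi}+E_4 .
\end{equation}
By Taylor's formula each $e_j$ is the Fourier transform of a finite measure on $[0,1]$. Since $(\tau^je_j)'=i\tau^{j-1}e_{j-1}$, Leibniz' rule shows that for $|\gamma|=j$,
\[
z^{-j}\partial_x^\gamma E_j=\frac1{|x|}\sum_{l=0}^jc_{\gamma,l}\Big(\frac x{|x|}\Big)e_l(z|x|)
\]
with bounded coefficients $c_{\gamma,l}$. This also holds in the sense of distributions. Therefore
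\begin{equation}\label{eq:Ebound}
\|z^{-j}\partial_x^\gamma E_j\|_\mA\les|x|^{-1},\qquad\|\partial_z(z^{-j}\partial_x^\gamma E_j)\|_\mA\les1,\qquad|\gamma|=j .
\end{equation}
Below, $F^\epsilon$ denotes the convolution of $F$ with a nonnegative radial mollifier at scale $\epsilon$. Since $(|x|^{-1})^\epsilon\le|x|^{-1}$, the bound in \eqref{eq:meas} allows us to remove mollifications by dominated convergence.

\begin{lemma}\label{lem:one}
If $\psi\in\mN_\ell$, then $(\mR_0(z)-\mG_0)f=(iz)^\ell\phi$ with $\phi\in\mX$. If $\ell\le1$, then $\phi(0,\cdot)=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:free} and \eqref{eq:3G}, $\mR_0f$ and $R_0f$ belong to $\mX$. This settles the case $\ell=0$. For $\ell\ge1$ we use
\begin{equation}\label{eq:diff}
\mR_0(z)-\mG_0=(D_m+m)E_1+(\lambda-m)R_0(z).
\end{equation}
Apply Lemma~\ref{lem:meas} to $E_1^\epsilon(z,x-\cdot)$ and let $\epsilon\to0$. By \eqref{eq:Ej} we obtain
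\[
(\mR_0(z)-\mG_0)f=\sum_{|\gamma|=\ell}(\partial^\gamma E_\ell)*\mu_\gamma+\frac{z^2}{\lambda+m}R_0(z)f .
\]
By \eqref{eq:meas} and \eqref{eq:Ebound}, this lies in $z^\ell\mX$. If $\ell=1$, then $z^{-1}\partial^\gamma E_1=z^{-1}\partial^\gamma E_2$ vanishes at $z=0$.
\end{proof}

For $\psi,\tilde\psi\in\mN$ define $\Lambda_{\psi,\tilde\psi}(z)=2m\la f,(\mR_0(z)-\mG_0)\tilde f\ra$, where $\tilde f=-V\tilde\psi$.

\begin{lemma}\label{lem:two}
Let $\psi\in\mN_\ell$ and $\tilde\psi\in\mN_{\ell'}$ with $\ell,\ell'\ge1$, and let $j=\ell+\ell'$. Then
\[
\Lambda_{\psi,\tilde\psi}(z)=z^2\la\psi,\tilde\psi\ra+z^jh(z),\qquad h\in\mA_1 .
\]
If $j\le3$, then $h(0)=0$. If $j=2$, then $h'(0)=\frac{4\pi i}3\sum_ld_l(\psi)^*d_l(\tilde\psi)$.
\end{lemma}

\begin{proof}
We have $(D_m+m)^2=-\Delta+2m(D_m+m)$, $-\Delta E_1=z^2R_0(z)$, and $z^2-2m(\lambda-m)=(\lambda-m)^2$. Hence \eqref{eq:diff} can be written as
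\[
2m(\mR_0(z)-\mG_0)=(D_m+m)^2E_1-(\lambda-m)^2R_0(z).
\]
The last term contributes an element of $z^4\mA_1$ to $\Lambda_{\psi,\tilde\psi}$, which is consistent with all the claims.

For the first term, let $\mu_\gamma$ and $\tilde\mu_{\gamma'}$ be the measures of Lemma~\ref{lem:meas}, and put
\[
\mathcal Q(F)=(-1)^\ell\sum_{|\gamma|=\ell,\ |\gamma'|=\ell'}\iint(\partial^{\gamma+\gamma'}F)(x-y)\,d\mu_\gamma(x)^*d\tilde\mu_{\gamma'}(y).
\]
Applying Lemma~\ref{lem:meas} in each variable and using \eqref{eq:Ej}, we get
\[
\big\la f,[(D_m+m)^2E_1^\epsilon]*\tilde f\big\ra=\mathcal Q(E_1^\epsilon)=z^2\mathcal Q\Big(\Big(-\frac{|x|}{8\pi}\Big)^\epsilon\Big)+\mathcal Q(E_3^\epsilon).
\]
For $|\gamma|\ge2$ the Fourier transform of $\partial^\gamma(-|x|/8\pi)$ is the locally integrable function $(i\xi)^\gamma|\xi|^{-4}$. Also $\sum(i\xi)^\gamma\widehat{\mu_\gamma}=\widehat q=|\xi|^2\widehat\psi$. By Parseval's identity the coefficient of $z^2$ above is $\la\psi,\tilde\psi^\epsilon\ra$. Letting $\epsilon\to0$ gives
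\[
\big\la f,[(D_m+m)^2E_1]*\tilde f\big\ra=z^2\la\psi,\tilde\psi\ra+\mathcal Q(E_3).
\]

For $|\gamma|=j\in\{2,3,4\}$, the function $z^{-j}\partial^\gamma E_3$ satisfies the bounds in \eqref{eq:Ebound}. For $j=2$ this follows from the second identity in \eqref{eq:Ej}, and for $j=4$ from the third. Thus $z^{-j}\mathcal Q(E_3)\in\mA_1$ by \eqref{eq:meas}.

If $j=3$, then $z^{-3}\partial^\gamma E_3=z^{-3}\partial^\gamma E_4$ vanishes at $z=0$, so $h(0)=0$. If $j=2$, the third identity in \eqref{eq:Ej} gives $h(0)=0$ and $h'(0)=-\frac i{24\pi}\mathcal Q(|x|^2)$. In this case $\mu_l(\R^3)=-q(y_l)=-4\pi d_l(\psi)$, so $\mathcal Q(|x|^2)=-32\pi^2\sum_ld_l(\psi)^*d_l(\tilde\psi)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cancel}]
Part (a) is Lemma~\ref{lem:one}. That lemma and $f\in L^1$ also show that the limit
\[
[\psi,\tilde\psi]=\lim_{z\to0}z^{-2}\Lambda_{\psi,\tilde\psi}(z)
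\]
exists for $\psi\in\mN$ and $\tilde\psi\in\mN_1$. By Lemma~\ref{lem:two} it equals $\la\psi,\tilde\psi\ra$ when $\psi\in\mN_1$. Hence $\{\psi\in\mN:[\psi,\mN_1]=0\}$ is a complement of $\mN_1$. We take $\Psi_0$ to be a basis of it.

For $\ell,\ell'\ge1$, the assertions on $L_{\ell\ell'}$ follow from Lemma~\ref{lem:two}, with $L_{\ell\ell'}=i^{-j}h$. The remaining blocks are $L_{0\ell}=2m\la f_0,\phi_\ell\ra\in\mA_1$ and $L_{\ell0}=L_{0\ell}^\sharp$. Part (a) gives $L_{00}(0)=L_{01}(0)=0$. The choice of $\Psi_0$ gives $L_{01}'(0)=0$ and $L_{02}(0)=0$. Finally, $\partial_z\mR_0(0)(x,y)=\frac{im}{2\pi}I_{uc}$ by \eqref{eq:free}, and $I_{uc}\int f_0=\frac{2\pi}ma$. Therefore $L_{00}'(0)=4\pi i\,a^*a$.
\end{proof}

\section{Optimality of the decay assumption}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The integral of $rg$ diverges exactly when $\sum4^jg(2^j)=\infty$. We may therefore replace $g$ by $\min(g,\la r\ra^{-2})$. Let $\vartheta$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $r\ge1$ set
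\[
h(r)=\int_0^\infty\vartheta(\rho/r)\,\rho g(\rho)\,d\rho .
\]
Then $h$ increases to infinity, $h(r)\les\log(2r)$, $h'(r)\les rg(r)$ and $|h''(r)|\les g(r)$. Fix $\tau>0$ so small that $e^{\tau h(r)}\les r^{1/4}$. Let $\varrho\ge1$ be a smooth radial function equal to $|x|$ for $|x|\ge2$. We treat two cases:
\[
\text{(A)}\quad\varphi=\varrho^{-1}e^{-\tau h(\varrho)}\notin L^2,\qquad\qquad\text{(B)}\quad\varphi=x_1\varrho^{-3}e^{\tau h(\varrho)}\in H^2 .
\]
In both cases $v=\Delta\varphi/(2m\varphi)$ is smooth and radial. Since $|x|^{-1}$ and $x_1|x|^{-3}$ are harmonic and homogeneous, $|v|\les|h''|+h'/|x|+(h')^2\les g(|x|)$ for $|x|\ge2$. Let $V=vI_{uc}$.

Define the scalar operator $S(\lambda)=-(\lambda+m)^{-1}\Delta+v+m-\lambda$. Eliminating the lower components shows that, for $F=(F_0,0,0,0)$,
\[
\la F,(H-\lambda)^{-1}F\ra=\la F_0,S(\lambda)^{-1}F_0\ra .
\]
It also shows that the threshold solutions are the spinors $(u,-\frac i{2m}\sigma\cdot\nabla u)$ with $S(m)u=0$. In particular $\varphi$ produces a resonance in case (A) and an eigenfunction in case (B).

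Let $\mathcal H$ be $L^2(\R^3)$ in case (A), and the subspace of functions odd in $x_1$ in case (B). For test functions $u$ supported in $\{\varphi\ne0\}$,
\[
2m\la u,S(m)u\ra=\int\varphi^2|\nabla(u/\varphi)|^2dx .
\]
By density and Fatou's lemma, the inequality $\ge$ persists on $H^1\cap\mathcal H$. Hence $S(m)\ge0$ on $\mathcal H$. Its kernel there is trivial in case (A), so that $m$ is not an eigenvalue of $H$, and is spanned by $\varphi$ in case (B). Moreover, $S(\lambda)\ge m-\lambda$ on $\mathcal H$ for $|\lambda|<m$.

Choose $F_0\in C_c^\infty\cap\mathcal H$ with $\la F_0,\varphi\ra=1$, and let $\nu$ be the spectral measure of $F$. The preceding lower bound shows that $\nu$ vanishes on $(-m,m)$. By the limiting absorption principle recalled in Section~\ref{sec:high}, $\nu$ is absolutely continuous on $(m,\infty)$. In case (A), $\nu(\{m\})=0$. In case (B), the squared norm of a threshold eigenfunction is $\|u\|_2^2+(2m)^{-2}\|\nabla u\|_2^2$, and only the odd part of the first component of $u$ pairs with $F_0$. Hence
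\[
\nu(\{m\})=\frac1E,\qquad E=\|\varphi\|_2^2+\frac1{4m^2}\|\nabla\varphi\|_2^2 .
\]

Suppose that the upper limit in the theorem is finite. Then the Fourier transform of $\chi\nu_{ac}$ is $O(\la t\ra^{-1/2})$. Testing against the Poisson kernel gives $\nu((m,m+\epsilon))\les\epsilon^{1/2}$. A dyadic decomposition then yields, for small $\epsilon>0$,
\begin{equation}\label{eq:upper}
\la F_0,S(m-\epsilon)^{-1}F_0\ra=\int\frac{d\nu(\lambda)}{\lambda-m+\epsilon}\le\frac{\nu(\{m\})}\epsilon+C\epsilon^{-\frac12}.
\end{equation}

We contradict \eqref{eq:upper} with a trial function. For large $R$, let $\zeta=1$ on $|x|\le R$, let $\zeta=\cos(\frac\pi2(\frac{|x|}R-1))$ on $R\le|x|\le2R$, and let $\zeta=0$ elsewhere. With $\epsilon=\pi^2/(4mR^2)$ we have $|\nabla\zeta|^2\le m\epsilon(1-\zeta^2)$. Put $u=\zeta\varphi$, so that $\la F_0,u\ra=1$. By the Cauchy--Schwarz inequality, the left side of \eqref{eq:upper} is at least $1/\mathcal F$, where
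\[
\mathcal F=\la u,S(m-\epsilon)u\ra=\frac1{2m}\int\varphi^2|\nabla\zeta|^2dx+\epsilon\|u\|_2^2+\frac{\epsilon\|\nabla u\|_2^2}{2m(2m-\epsilon)} .
\]
Integration by parts gives $\|\nabla u\|_2^2=\int\varphi^2|\nabla\zeta|^2dx-2m\int vu^2\,dx$.

In case (A), $\|\nabla u\|_2\les1$ and $\int_{|x|\le2R}\varphi^2dx=o(R)$. Hence $\mathcal F=o(\epsilon^{1/2})$, which contradicts \eqref{eq:upper}.

In case (B), $\|\nabla u\|_2^2=\|\nabla\varphi\|_2^2+O(\epsilon)$, because $|v|\les R^{-2}$ for $|x|\ge R$. With $T_R=\int_{|x|>2R}\varphi^2dx$ we obtain $\mathcal F\le\epsilon\big(E-\frac12T_R+O(\epsilon)\big)$, and so
\[
\frac1{\mathcal F}\ge\frac1{\epsilon E}+\frac{T_R}{2\epsilon E^2}-O(1).
\]
But $\epsilon^{-1/2}T_R\gtrsim e^{2\tau h(2R)}\to\infty$. This again contradicts \eqref{eq:upper}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} B. An and W. Li, \emph{Sharp reverse space--time estimates and resonance subtraction for three-dimensional Schr\"odinger operators}, arXiv:2612.25927.

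\bibitem{BH} E. Balslev and B. Helffer, \emph{Limiting absorption principle and resonances for the Dirac operator}, Adv. Appl. Math. 13 (1992), 186--215.

\bibitem{Bec} M. Beceanu, \emph{Dispersive estimates in $\R^3$ with threshold eigenstates and resonances}, Anal. PDE 9 (2016), 813--858.

\bibitem{BeGo} M. Beceanu and M. Goldberg, \emph{Schr\"odinger dispersive estimates for a scaling-critical class of potentials}, Comm. Math. Phys. 314 (2012), 471--481.

\bibitem{BG} A. Berthier and V. Georgescu, \emph{On the point spectrum of Dirac operators}, J. Funct. Anal. 71 (1987), 309--338.

\bibitem{Bou} N. Boussa\"id, \emph{Stable directions for small nonlinear Dirac standing waves}, Comm. Math. Phys. 268 (2006), 757--817.

\bibitem{BC} N. Boussa\"id and A. Comech, \emph{On spectral stability of the nonlinear Dirac equation}, J. Funct. Anal. 271 (2016), 1462--1524.

\bibitem{CMY} H. Cheng, C. Miao and X. Yao, \emph{Endpoint mapping properties of wave operators for Schr\"odinger operators in dimensions $n\ge3$}, arXiv:2610.00869.

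\bibitem{EGG} M. B. Erdo\u{g}an, M. Goldberg and W. R. Green, \emph{Limiting absorption principle and Strichartz estimates for Dirac operators in two and higher dimensions}, Comm. Math. Phys. 367 (2019), 241--263; arXiv:1706.05257.

\bibitem{EG} M. B. Erdo\u{g}an and W. R. Green, \emph{The Dirac equation in two dimensions: dispersive estimates and classification of threshold obstructions}, Comm. Math. Phys. 352 (2017), 719--757.

\bibitem{EGT} M. B. Erdo\u{g}an, W. R. Green and E. Toprak, \emph{Dispersive estimates for Dirac operators in dimension three with obstructions at threshold energies}, Amer. J. Math. 141 (2019), 1217--1258; arXiv:1609.05164.

\bibitem{ES} M. B. Erdo\u{g}an and W. Schlag, \emph{Dispersive estimates for Schr\"odinger operators in the presence of a resonance and/or an eigenvalue at zero energy in dimension three: I}, Dyn. Partial Differ. Equ. 1 (2004), 359--379.

\bibitem{GM} V. Georgescu and M. M\u{a}ntoiu, \emph{On the spectral theory of singular Dirac type Hamiltonians}, J. Operator Theory 46 (2001), 289--321.

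\bibitem{Gol} M. Goldberg, \emph{A dispersive bound for three-dimensional Schr\"odinger operators with zero energy eigenvalues}, Comm. Partial Differential Equations 35 (2010), 1610--1634.

\bibitem{GG} M. Goldberg and W. R. Green, \emph{Dispersive estimates for higher dimensional Schr\"odinger operators with threshold eigenvalues I: the odd dimensional case}, J. Funct. Anal. 269 (2015), 633--682.

\bibitem{GLL} W. R. Green, C. Lane and B. Lyons, \emph{Dispersive estimates for Dirac operators in dimension four with obstructions at threshold energies}, arXiv:2506.08831.

\bibitem{GLLRS} W. R. Green, C. Lane, B. Lyons, S. Ravishankar and A. Shaw, \emph{The massless Dirac equation in three dimensions: dispersive estimates and zero energy obstructions}, arXiv:2402.07675.

\bibitem{JK} A. Jensen and T. Kato, \emph{Spectral properties of Schr\"odinger operators and time-decay of the wave functions}, Duke Math. J. 46 (1979), 583--611.

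\bibitem{JN} A. Jensen and G. Nenciu, \emph{A unified approach to resolvent expansions at thresholds}, Rev. Math. Phys. 13 (2001), 717--754.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{Th} B. Thaller, \emph{The Dirac Equation}, Springer, 1992.

\bibitem{Yaj} K. Yajima, \emph{Dispersive estimates for Schr\"odinger equations with threshold resonance and eigenvalue}, Comm. Math. Phys. 259 (2005), 475--509.

\end{thebibliography}

\end{document}
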